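\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Comm}{Comm}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\cd}{cd}
\newcommand{\G}{\Gamma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\tv}{\pitchfork}
\newcommand{\tends}{\rightsquigarrow}

\title[Commensurations of normal subgroups of $\Aut(F_N)$]{Commensurations of the normal subgroups of $\Aut(F_N)$ that contain the inner automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

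\begin{document}

\begin{abstract}
For $N\ge 3$, every normal subgroup of $\Aut(F_N)$ that properly contains $\Inn(F_N)$ has abstract commensurator $\Aut(F_N)$. The subgroup need not contain any twists, and its image in $\Out(F_N)$ may be free. We also settle the case $N=2$.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{abstract commensurator} $\Comm(\G)$ of a group $\G$ consists of the isomorphisms between its finite-index subgroups, two of these being identified when they coincide on a subgroup of finite index. When $\G$ is normal in $G$, conjugation defines a homomorphism $G\to\Comm(\G)$. If this is an isomorphism, then $G$ can be recovered from any finite-index subgroup of $\G$.

Theorems of this kind with $\G=G$ are due to Ivanov \cite{Iv} for mapping class groups, and to Farb--Handel \cite{FH} and Horbez--Wade \cite{HW} for $\Out(F_N)$. They extend to normal subgroups that contain elements of small support \cite{BM} or enough twists \cite{HW}. Bridson and Wade \cite{BW} proved that for $N\ge3$ the group $\Aut(F_N)$ is the abstract commensurator of itself and of its Torelli subgroup $\mathrm{IA}_N$. They also treated \emph{ample} subgroups, which contain a power of each Nielsen automorphism. Their arguments rest on direct products of $2N-3$ free groups and on the rigidity of the free factor complex \cite{BB}.

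Both $\Aut(F_N)$ and $\mathrm{IA}_N$ are normal subgroups that properly contain $\Inn(F_N)$. We prove that nothing more is needed.

\begin{thmA}\label{A}
Let $N\ge3$ and let $\G$ be any normal subgroup of $\Aut(F_N)$ that properly contains $\Inn(F_N)$. Then the natural map $\Aut(F_N)\to\Comm(\G)$ is an isomorphism. Indeed, each isomorphism between finite-index subgroups of $\G$ is conjugation by a unique element of $\Aut(F_N)$.
\end{thmA}

The conclusion fails for $\Inn(F_N)$ itself, whose commensurator is not finitely generated \cite{BaBo}. The groups in Theorem~\ref{A} are the preimages of the nontrivial normal subgroups of $\Out(F_N)$. Dahmani, Guirardel and Osin \cite{DGO} showed that there are uncountably many of these, and that some are free groups in which every nontrivial element is fully irreducible. The preimage of such a group has cohomological dimension two. It contains no nontrivial power of a Nielsen automorphism and none of the direct products used in \cite{BW}, and yet it determines $\Aut(F_N)$.

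The proof works in a class of subgroups that is closed under passage to finite index. We identify $F_N$ with $\Inn(F_N)$ and write $\G^\circ$ for the largest normal subgroup of $\Aut(F_N)$ contained in $\G$.

\begin{definition}[Admissible subgroups]
A subgroup $\G<\Aut(F_N)$ is \emph{admissible} if $\G\cap F_N$ has finite index in $F_N$, the image of $\G$ in $\Out(F_N)$ is infinite, and every element of $\G$ has a positive power in $\G^\circ$.
\end{definition}

\begin{thmA}\label{B}
Let $N,M\ge3$ and let $\G<\Aut(F_N)$ and $\G'<\Aut(F_M)$ be admissible. Every isomorphism $\G\to\G'$ has the form $\gamma\mapsto\iota\gamma\iota^{-1}$ for a unique isomorphism $\iota\colon F_N\to F_M$.
\end{thmA}

Thus the groups in Theorem~\ref{A} are pairwise non-isomorphic, and each satisfies $\Aut(\G)\cong\Aut(F_N)$ and $\Out(\G)\cong\Aut(F_N)/\G$.

We regard $\G$ as an extension with \emph{fibre} $\G\cap F_N$. Isomorphisms that respect the fibres are handled by taking limits of invariant laminations. This adapts an idea used for surface group extensions by Farb--Mosher \cite{FMo} and Mosher \cite{Mo}. The main task is to show that the fibre is unique.

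\begin{thmA}\label{C}
Let $\G$ and $\G'$ be as in Theorem~\ref{B}, and suppose that both act trivially on homology with $\Z/3$ coefficients. Then every isomorphism $\G\to\G'$ takes $\G\cap F_N$ onto $\G'\cap F_M$.
\end{thmA}

A counterexample would be one group with two fibres $K$ and $L$, each acting on the other. We rule this out in three steps.
\begin{itemize}
\item Twists need not belong to $\G$, but they normalize $\G^\circ$. This forces suitable free factors $A<F_N$ to have the property that $K\cap A$ acts reducibly on $F_M$.
\item The stabilizer in $\G$ of such a factor meets $L$ trivially.
\item Consequently each reducible subgroup of $\G/K$ yields a reducible subgroup of $\G/L$ of larger cohomological dimension. By symmetry the dimensions are unbounded, which is impossible.
\end{itemize}

\subsection{The role of the inner automorphisms}
One might hope to extend Theorem~\ref{A} to all normal subgroups not contained in $\Inn(F_N)$. Known results show that this is impossible.

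\begin{proposition}
For $N\ge2$ there is a normal subgroup $\G$ of $\Aut(F_N)$ with infinite image in $\Out(F_N)$ such that $\Comm(\G)\not\cong\Aut(F_N)$.
\end{proposition}

\begin{proof}
Genevois and Horbez \cite{GH} construct a non-elementary acylindrical action of $\Aut(F_N)$ on a hyperbolic space in which an inner automorphism $c$ is loxodromic. Let $\Phi$ have infinite order in $\Out(F_N)$. It does not lie in the maximal virtually cyclic subgroup containing $c$, so $\Phi c^n$ is loxodromic for large $n$. By \cite{DGO}, the normal closure $\G$ of a suitable power of $\Phi c^n$ is a nonabelian free group. Then $\Comm(\G)$ is not finitely generated: this is \cite{BaBo} in finite rank, and in infinite rank it is uncountable.
\end{proof}

We do not classify the rigid normal subgroups that meet $\Inn(F_N)$ in a subgroup of infinite index. In particular our results do not cover the deeper terms of the Andreadakis--Johnson filtration, nor every ample subgroup.

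\subsection{Rank two}
Let $\G$ be a normal subgroup of $\Aut(F_2)$ containing $\Inn(F_2)$. If its image in $\Out(F_2)$ is finite, then $\G$ is virtually free. If the image has finite index, then $\Comm(\G)$ contains $\Aut(F_2)$ with index five \cite{BW}. The extra commensurations disappear in every other case.

\begin{thmA}\label{D}
Let $\G$ be a normal subgroup of $\Aut(F_2)$ containing $\Inn(F_2)$, whose image in $\Out(F_2)$ is infinite and of infinite index. Then $\Aut(F_2)\to\Comm(\G)$ is an isomorphism.
\end{thmA}

\subsection{Outline}
Section~\ref{s:back} collects background. Section~\ref{s:lam} reduces Theorems~\ref{A} and~\ref{B} to Theorem~\ref{C}. Section~\ref{s:red} carries out the first of the three steps above. Section~\ref{s:free} prepares for the other two, which are completed in Section~\ref{s:unique}. Theorem~\ref{D} is proved in Section~\ref{s:two}.

\section{Background on fully irreducible automorphisms}\label{s:back}

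Until Section~\ref{s:two}, $F=F_N$ and $F'=F_M$ with $N,M\ge3$. Under the identification $F=\Inn(F)$ we have $\gamma g\gamma^{-1}=\gamma(g)$ for $\gamma\in\Aut(F)$ and $g\in F$. Let $\pi\colon\Aut(F)\to\Out(F)$ be the projection. Proper free factors are understood to be nontrivial. A group of automorphisms or outer automorphisms has \emph{level three} if it acts trivially on $H_1(F;\Z/3)$. Level three subgroups of $\Out(F)$ are torsion-free \cite{BT} and have cohomological dimension at most $2N-3$ \cite{CV}.

We use some standard facts about a nonabelian free group without comment. Free factors are malnormal and closed under intersection. A nontrivial finitely generated normal subgroup has finite index. Finitely many nontrivial normal subgroups have nontrivial intersection. An automorphism that fixes a nontrivial normal subgroup pointwise is the identity.

An automorphism is \emph{fully irreducible} if no positive power fixes the conjugacy class of a proper free factor.

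\begin{theorem}\label{t:ff}
\begin{enumerate}
\item \textup{(Bestvina--Feighn \cite{BF})} The graph of conjugacy classes of proper free factors is hyperbolic. Fully irreducible elements of $\Out(F)$ act on it loxodromically and satisfy the WPD condition. All other elements are elliptic.
\item \textup{(Handel--Mosher \cite{HM}, Horbez \cite{Ho})} A subgroup of $\Out(F)$ with no fully irreducible element has a finite-index subgroup fixing the conjugacy class of a proper free factor.
\end{enumerate}
\end{theorem}

We call a subgroup as in (2) \emph{reducible}. The endpoints of a loxodromic element $\alpha$ are denoted $\alpha^\pm$.

\begin{lemma}[Consequences of WPD]\label{l:wpd}
Let $H<\Out(F)$ be torsion-free and let $\alpha\in H$ be loxodromic.
\begin{enumerate}
\item The stabilizer $E(\alpha)$ of $\{\alpha^\pm\}$ in $H$ is infinite cyclic. It is its own normalizer, and it is the centralizer of each of its nontrivial elements. Loxodromic elements of $H$ that do not commute have no common endpoint.
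\item Fix quasi-axes for finitely many loxodromic elements of $H$, and fix $r>0$. There is a bound on the length along which two $H$-translates of these axes can stay $r$-close without having the same endpoints.
\item Suppose that no nontrivial power of any of the loxodromic elements $\beta_1,\dots,\beta_k\in H$ is conjugate in $H$ to a power of $\alpha$. Then there is a homogeneous quasimorphism $q\colon H\to\R$ with $q(\alpha)>0$ that vanishes on the $\beta_i$ and on all elliptic elements.
\item Every nontrivial normal subgroup of $H$ contains a loxodromic element.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) and (2) see \cite[Proposition~6]{BFu} and \cite[Lemma~6.5]{DGO}, recalling that torsion-free virtually cyclic groups are cyclic. By (1), no positive power of $\alpha$ is conjugate to a negative one. So (3) is given by homogenizing the counting quasimorphism of a high power of $\alpha$ \cite[Propositions~4--6]{BFu}. Counting quasimorphisms are bounded on subgroups with bounded orbits. For (4), take $\nu\neq1$ in the normal subgroup. Either $\nu\in E(\alpha)$, or $\alpha^k\nu\alpha^{-k}\nu^{-1}$ is loxodromic for large $k$.
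\end{proof}

\begin{lemma}\label{l:adm}
Finite-index subgroups of admissible groups are admissible. If $\G$ is admissible of level three, then every nontrivial normal subgroup of $\pi(\G)$ contains a fully irreducible element and has trivial centralizer in $\pi(\G)$.
\end{lemma}

\begin{proof}
If $\G_1<\G$ has index $e$ and $\gamma\in\G^\circ$, then every conjugate of $\gamma^{e!}$ lies in $\G_1$. This proves the first assertion.

Lemma~\ref{l:wpd}(4), applied to the full level three subgroup of $\Out(F)$, shows that $\pi(\G^\circ)$ contains a loxodromic element. It also contains all conjugates of that element, so $\pi(\G)$ is not cyclic. A nontrivial normal subgroup of $\pi(\G)$ therefore contains a loxodromic $\alpha$ and is not contained in $E(\alpha)$. Now apply Lemma~\ref{l:wpd}(1).
\end{proof}

In particular $\G^\circ$ contains a fully irreducible automorphism whenever $\G$ is admissible.

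\begin{lemma}\label{l:escape}
Let $\Phi$ be fully irreducible, let $A$ be a proper free factor, and let $1\ne w\in A$. For large $k$, the element $\Phi^k(w)$ is not conjugate into $A$.
\end{lemma}

\begin{proof}
Let $B$ be the smallest free factor containing $w$. If $\Phi^k(w)$ is conjugate into $A$, then $[\Phi^k(B)]$ is within distance one of $[A]$. As $\Phi$ is loxodromic, this bounds $k$.
\end{proof}

When $F=A*\langle x\rangle$, we write reduced words in the form $\cdots x^{\epsilon_i}a_ix^{\epsilon_{i+1}}\cdots$, where $\epsilon_i=\pm1$, $a_i\in A$, and $a_i\neq1$ if $\epsilon_{i+1}=-\epsilon_i$. The $a_i$ are the \emph{syllables}. Two nontrivial elements of a free group are \emph{unrelated} if they have no conjugate nontrivial powers.

\section{Isomorphisms that respect the fibres}\label{s:lam}

\begin{proposition}\label{p:fibre}
Let $f\colon\G\to\G'$ be an isomorphism between admissible subgroups of $\Aut(F)$ and $\Aut(F')$ with $f(\G\cap F)=\G'\cap F'$. Then $f$ is induced by a unique isomorphism $F\to F'$.
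\end{proposition}

A \emph{line} is an ordered pair of distinct points of $\partial F$, which we also view as a bi-infinite path in a Cayley tree. The \emph{axis} of $k\neq1$ is the line $(k^{-\infty},k^{+\infty})$. For $\Phi\in\Aut(F)$, let $\Lambda(\Phi)$ be the set of lines that are limits of the axes of a sequence
\[
k_i\,\Phi^{n_i}(k)\,k_i^{-1},\qquad 1\ne k\in F,\quad k_i\in F,\quad n_i\to\infty .
\]
This set is nonempty by compactness. It is invariant under $F$ and under reversal, and $\Lambda(g\Phi g^{-1})=g\Lambda(\Phi)$ for $g\in\Aut(F)$.

\begin{lemma}\label{l:intrinsic}
If $K<F$ has finite index, then requiring $k,k_i\in K$ in this definition does not change $\Lambda(\Phi)$.
\end{lemma}

\begin{proof}
We may assume that $K$ is characteristic. Replace $k$ by a power that lies in $K$. Write $k_i=k_i'\Phi^{n_i}(t_i)$ with $k_i'\in K$ and $t_i$ in a fixed transversal, and pass to a subsequence on which $t_i=t$. The sequence becomes $k_i'\Phi^{n_i}(tkt^{-1})k_i'^{-1}$.
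\end{proof}

\begin{lemma}\label{l:syll}
If $\Phi$ is fully irreducible and $F=A*\langle x\rangle$, then the subwords in $A$ of the lines of $\Lambda(\Phi)$ have bounded length.
\end{lemma}

\begin{proof}
There is an $\R$-tree $T$ with an $F$-action such that $\|\Phi(k)\|_T=\lambda^{-1}\|k\|_T$ for some $\lambda>1$ and all $k$ \cite{BFH1}. Hence $\Lambda(\Phi)$ lies in the closed $F$-invariant set
\[
L(T)=\bigcap_{\varepsilon>0}\overline{\{\text{axes of elements $k\ne1$ with }\|k\|_T<\varepsilon\}}.
\]
The tree $T$ is arational, which means that no line of $L(T)$ has both endpoints in the boundary of a proper free factor (\cite{Re}; see \cite[Section~4]{BR}). Arbitrarily long subwords in $A$ would produce such a line in the limit.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:fibre}]
Let $K=\G\cap F$. The restriction $f|_K$ identifies $\partial F$ with $\partial F'$. Then $F$ and $F'$ are groups of homeomorphisms of $\partial F$, each containing $K$ with finite index. Let $\mathcal G$ be the group that they generate. It commensurates $F$, and by Lemma~\ref{l:intrinsic} it preserves $\Lambda(\Phi)$ for every $\Phi\in\G$. We shall prove that $\mathcal G=F$.

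\smallskip\emph{Twisting a lamination.}
Fix a fully irreducible $\Phi\in\G^\circ$ and a decomposition $F=A*\langle x\rangle$. By Lemma~\ref{l:syll}, only finitely many syllables occur in $\Lambda(\Phi)$. Let $U$ be the set of nontrivial elements of $A$ that commute with none of the nontrivial ones. Its complement in $A$ is a finite union of cyclic groups.

For unrelated $u,v\in U$, let $\tau$ fix $A$ pointwise and send $x$ to $uxv$. Each set $\tau^n\Lambda(\Phi)=\Lambda(\tau^n\Phi\tau^{-n})$ is $\mathcal G$-invariant. Hence so is the set $\Lambda_{u,v}$ of limits of lines $\ell_i\in\tau^{n_i}\Lambda(\Phi)$ with $n_i\to\infty$. The syllables in $\tau^n\Lambda(\Phi)$ have the forms
\[
v^nau^n,\qquad v^nav^{-n},\qquad u^{-n}au^n,\qquad u^{-n}av^{-n},
\]
and the cancellation around $a$ is bounded by the choice of $u$ and $v$. It follows that every endpoint of a line in $\Lambda_{u,v}$ is an $F$-translate of $u^{\pm\infty}$ or $v^{\pm\infty}$. Moreover, the lines of $\Lambda_{u,v}$ that contain a letter $x^{\pm1}$ are exactly the $F$-translates of
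\[
\ell_{u,v}=(u^{-\infty},\,xv^{+\infty})
\]
and their reverses. Varying $v$, we see that each $c\in\mathcal G$ takes $u^{-\infty}$ to an $F$-translate of $u^{\pm\infty}$, for every $u\in U$.

\smallskip\emph{The group $\mathcal G$ permutes the translates of $\partial A$.}
For $c\in\mathcal G$, the subgroup $A_1=A\cap c^{-1}Fc$ has finite index in $A$. If $u\in A_1\cap U$, then $cuc^{-1}\in F$ fixes a translate of $u^{\pm\infty}$, so it is conjugate into $A$. Every nontrivial element of $A_1$ has an $A_1$-conjugate in $U$. Thus all elements of the finitely generated group $cA_1c^{-1}$ are elliptic in the Bass--Serre tree of the HNN splitting $A*\langle x\rangle$, and this group fixes a vertex. So $c\,\partial A\subset g\,\partial A$ for some $g\in F$. This holds for every element of $\mathcal G$, and distinct translates of $\partial A$ are disjoint, so $\mathcal G$ permutes them.

\smallskip\emph{Conclusion.}
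The endpoints of $c\ell_{u,v}$ lie in distinct translates of $\partial A$, and the first is a translate of $u^{\pm\infty}$. Hence $c\ell_{u,v}=g\ell_{u,v}$ for some $g\in F$. Since $A\cap xAx^{-1}=1$, the equations $g\,\partial A=c\,\partial A$ and $gx\,\partial A=cx\,\partial A$ determine $g$ independently of $u$ and $v$. By density, $c$ agrees with $g$ on $\partial A\cup x\,\partial A$.

Applying this to $ch$ for $h\in F$, we find that $c$ agrees with some $g_h\in F$ on $h\,\partial A\cup hx\,\partial A$. Elements of $F$ that agree at three boundary points are equal, and the Bass--Serre tree is connected, so all the $g_h$ coincide. Thus $c\in F$.

We have shown that $F'\le F$, and equality holds by symmetry. So $f|_K$ extends to an isomorphism $\iota\colon F\to F'$. For $\gamma\in\G$ the automorphisms $f(\gamma)$ and $\iota\gamma\iota^{-1}$ agree on $f(K)$, so they are equal. Uniqueness holds because $\iota$ is determined by its restriction to $K$.
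\end{proof}

\section{Free factors act reducibly}\label{s:red}

\begin{proposition}\label{p:red}
Let $\G<\Aut(F)$ be admissible, let $H<\Out(F')$ be torsion-free, and let $\theta\colon\G\to H$ be a homomorphism. For every proper free factor $A<F$, the group $\theta(\G\cap A)$ is reducible or cyclic.
\end{proposition}

We assume throughout this section that $A$ is a counterexample. The plan is to twist, in the manner of Baumslag's lemma \cite{Bau}, until a single conjugacy class of $\G$ has unbounded translation length in the free factor graph $Y$ of $F'$. The difficulty is that $\theta$ is defined only on a finite-index subgroup of $F$, and may have a kernel. We must therefore prevent cancellation on all sheets of a finite cover at once.

Fix a characteristic finite-index subgroup $K<F$ contained in $\G$, and put $D=F/K$ and $m=|D|$. There are $s,t\in K\cap A$ with $\theta(s)$ loxodromic and $\theta(t)\notin E(\theta(s))$. For $h\in F$ define $\theta_h\colon K\to H$ by $\theta_h(k)=\theta(hkh^{-1})$. Up to conjugation in $H$, this depends only on the image of $h$ in $D$. Call $c\in F$ \emph{regular} if $\theta_h(c^m)$ is loxodromic for every $h\in F$. Conjugates of regular elements are regular.

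\subsection{Finding a regular primitive element}
The next lemma uses a variant of the construction in \cite[Proposition~2]{BFu}.

\begin{lemma}\label{l:qm}
There are $u\in K\cap A$ and a homogeneous quasimorphism $q$ on $H$, vanishing on elliptic elements, such that $\sum_{h\in D}q(\theta_h(u))>0$.
\end{lemma}

\begin{proof}
Let $u=s^nts^{n^2}ts^{n^3}t$ with $n$ large. We claim that $\theta(u)$ is loxodromic and that no positive power of any $\theta_h(u)$ is conjugate to a negative power of $\theta(u)$. Given this, Lemma~\ref{l:wpd}(3) provides $q$ with $q(\theta(u))>0$ and $q(\theta_h(u))\ge0$ for all $h$.

Let $h$ range over a transversal for $K$ containing $1$. Let $\mathcal A$ be the family of $H$-translates of the axes of those $\theta_h(s)$ that are loxodromic, where axes with the same endpoints are identified. Call $h$ \emph{active} if $\theta_h(s)$ is loxodromic and $\theta_h(t)\notin E(\theta_h(s))$. Thus $1$ is active.

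For active $h$, the element $\theta_h(u)$ translates along a path that follows segments of members of $\mathcal A$ with lengths of order
\[
\dots,\ n,\ n^2,\ n^3,\ n,\ n^2,\ n^3,\ \dots
\]
Consecutive segments are joined by bounded paths and lie on different members of $\mathcal A$. By Lemma~\ref{l:wpd}(2) and the local-to-global principle, this path is a quasigeodesic with constants independent of large $n$. By the same lemma, a member of $\mathcal A$ that stays close to it for length $\sqrt n$ is one of those listed, and stays close only along the listed segment, up to bounded error. The displayed pattern is therefore an $H$-invariant of the oriented axis. It differs from its reverse, which proves the claim for active $h$.

The same description shows that the axis of $\theta(u)$ is not in $\mathcal A$, and that any loxodromic element with this axis has translation length at least of order $n^3$. Now let $h$ be inactive. If $\theta_h(s)$ is loxodromic, then $\theta_h(u)$ is trivial or has its axis in $\mathcal A$. If $\theta_h(s)$ is elliptic, then the translation length of $\theta_h(u)$ is bounded independently of $n$. The claim follows in both cases.
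\end{proof}

\begin{lemma}
Some primitive element of $F$ is regular.
\end{lemma}

\begin{proof}
For $k\in K$ let $V(k)\in\R^D$ be the function $h\mapsto q(\theta_h(k))$. For $c\in F$ let $P_c$ be the orthogonal projection of $\R^D$ onto the functions invariant under right multiplication by $c$. From
\[
(k^nc)^m=k^n\,(ck^nc^{-1})\cdots(c^{m-1}k^nc^{1-m})\,c^m
\]
we obtain
\begin{equation}\label{e:avg}
\tfrac1{mn}V\big((k^nc)^m\big)\longrightarrow P_cV(k)\qquad(n\to\infty).
\end{equation}
Choose a basis $x_1,\dots,x_N$ with $u\in\langle x_2,\dots,x_N\rangle$. Replace $x_1$ by $x_1'=u^{n_1}x_1$, then $x_2$ by $x_2'=(x_1')^{mn_2}x_2$, and continue cyclically through the basis. Each move gives a new basis with the same image in $D$. Take the exponents large in succession. By \eqref{e:avg}, after $j$ rounds we obtain a primitive $p$ such that a positive multiple of $V(p^m)$ is as close as we wish to $(P_{x_N}\cdots P_{x_1})^jV(u)$.

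In finite dimensions, the powers of a product of orthogonal projections converge to the projection onto the intersection of their images. Here that intersection consists of the constant functions, and $V(u)$ has positive mean by Lemma~\ref{l:qm}. So we can arrange that $V(p^m)$ is positive everywhere. Since $q$ vanishes on elliptic elements, $p$ is regular.
\end{proof}

\subsection{Making many elements regular}
Fix a regular primitive $p$, and write $E_h=E(\theta_h(p^m))$ for $h\in F$. Then $E_{hp}=E_h$, and $E_{kh}=\theta(k)E_h\theta(k)^{-1}$ for $k\in K$.

\begin{lemma}\label{l:cross}
There is a basis $p,y,z_3,\dots,z_N$ such that $E_{hy}\neq E_h$ for all $h\in F$.
\end{lemma}

\begin{proof}
For $c\in F$, the condition $E_{hc}\ne E_h$ on $h$ defines a subset $S(c)\subset D$. We first show that for any $y,z\in F$ and all large $n$,
\begin{equation}\label{e:S}
S(yp^nz)\supset S(y)\cup S(z)(yp^n)^{-1}.
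\end{equation}
Fix $h$ and $0\le j<m$, and let $n=j+mi$. Then $E_{hyp^nz}=\beta^iE_{hyp^jz}\beta^{-i}$, where $\beta=\theta_{hy}(p^m)\in E_{hy}$. If $hyp^j\in S(z)$, then $E_{hyp^jz}\ne E_{hy}$. In this case the conjugates are distinct for distinct $i$, so at most one is $E_h$. If $hyp^j\notin S(z)$, they all equal $E_{hy}$, which differs from $E_h$ when $h\in S(y)$. This proves \eqref{e:S}.

Choose the basis so that $S=S(y)$ has maximal cardinality. If $S$ were empty, then $S(c)$ would be empty for every basis element $c$. Then $E_h$ would be independent of $h$ and $\theta(K)$ would be cyclic. So $S\ne\emptyset$.

Let $z$ be one of the $z_i$ and put $z'=yp^{l}z$ with $l$ large. By \eqref{e:S} and maximality, $S(z')=S$. Each of $yp^nz'$ and $z'p^ny$ belongs to a basis together with $p$. By \eqref{e:S} and maximality again, $S$ is invariant under right multiplication by $yp^n$ and $z'p^n$ for all large $n$. Hence it is invariant under $p$, $y$ and $z$. As $z$ was arbitrary, $S=D$.
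\end{proof}

A \emph{section} is a map $\xi\colon F\to Y\cup\partial Y$ with $\xi(kh)=\theta(k)\xi(h)$ for all $k\in K$. The group $F$ acts on sections by $(g\xi)(h)=\xi(hg)$. After choosing a transversal, this is an action on $(Y\cup\partial Y)^m$ that permutes the factors and is isometric on the copies of $Y$.

Two sections with values in $\partial Y$ are \emph{transverse}, written $\xi\tv\eta$, if $\xi(h)\ne\eta(h)$ for all $h$. In a pairwise transverse family, at most $m$ members can fail to be transverse to a given section.

Fix a section $o$ with values in $Y$. For a sequence $g_n\in F$ and boundary sections $\xi,\eta$, write $g_n\tends(\xi,\eta)$ if $g_no\to\xi$ and $g_n^{-1}o\to\eta$ pointwise. In this case $cg_nc'\tends(c\xi,c'^{-1}\eta)$ for fixed $c,c'\in F$. We need two further rules.
\begin{itemize}
\item[(R1)] If $g_n\tends(\xi,\eta)$, $g_n'\tends(\xi',\eta')$ and $c\xi'\tv\eta$, then $g_ncg_n'\tends(\xi,\eta')$.
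\item[(R2)] If $g_n\tends(\xi,\eta)$ and $\xi\tv\eta$, then the stable translation length of $\theta_h(g_n^m)$ tends to infinity, uniformly in $h$. In particular $g_n$ is regular for large $n$.
\end{itemize}
For (R1), the Gromov product of $g_n^{-1}o$ and $cg_n'o$ at $o$ is bounded in each coordinate. So in each coordinate the geodesic from $o$ to $g_ncg_n'o$ passes boundedly close to $g_no$, and likewise for the inverses. For (R2), rule (R1) gives $g_n^m\tends(\xi,\eta)$. Thus the points $\theta_h(g_n^m)^{\pm1}o(h)$ converge to distinct boundary points, which forces the translation length to infinity. Only the class of $h$ in $D$ matters.

A regular element $c$ has transverse sections $c^\pm(h)=\theta_h(c^m)^\pm$. They satisfy $c^{mn}\tends(c^+,c^-)$ and $(gcg^{-1})^\pm=gc^\pm$.

\begin{lemma}\label{l:schottky}
Let $F=A_0*\langle x\rangle$ and let $\Sigma\subset A_0\smallsetminus\{1\}$ be finite. There is $g\in\Aut(F)$ such that every element of $g(\Sigma)$ is regular.
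\end{lemma}

\begin{proof}
Take the basis from Lemma~\ref{l:cross}, and consider the regular elements $u_j=p^{mj}ypy^{-1}p^{-mj}$ for $j\in\Z$. The group $E(\theta_h(u_j^m))$ is the conjugate of $E_{hy}$ by $\theta_h(p^m)^j\in E_h$. These groups are distinct for distinct $j$, so the sections $u_j^\pm$ are pairwise transverse.

For $3\le i\le N$ choose integers $a_i,b_i$, all distinct, with $z_iu_{b_i}^+\tv u_{a_i}^-$. By (R1),
\[
z_i(n):=u_{a_i}^{mn}z_iu_{b_i}^{mn}\tends(u_{a_i}^+,u_{b_i}^-).
\]
Next choose $l'$ and then $l$ so that $b_3+l'$ and $a_3+l$ differ from each other and from all the $a_i,b_i$, and so that $yu^+_{a_3+l'}\tv u^-_{b_3+l}$. Then
\[
y(n):=\big(p^{ml}z_3(n)p^{-ml}\big)\,y\,\big(p^{ml'}z_3(n)p^{-ml'}\big)\tends(u^+_{a_3+l},u^-_{b_3+l'}).
\]
We have multiplied each $z_i$ by elements of $\langle p,y\rangle$, and then $y$ by elements of $\langle p,z_3(n)\rangle$. So $p,y(n),z_3(n),\dots,z_N(n)$ is a basis.

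The $2N-2$ limiting sections are pairwise transverse. By (R1) and (R2), any fixed nontrivial cyclically reduced word in $y(n),z_3(n),\dots,z_N(n)$ is regular for large $n$. Let $g$ send a basis of $A_0$ to these elements, and send $x$ to $p$.
\end{proof}

\noindent\textbf{End of the Proof of Proposition~\ref{p:red}.}
Write $F=A_0*\langle x\rangle$ and take $1\neq w\in K\cap A_0$. By Lemma~\ref{l:escape} there is $\Phi\in\G^\circ$ such that $\Phi(w)$ is conjugate in $F$ to a cyclically reduced word
\[
W=x^{\epsilon_1}a_1\cdots x^{\epsilon_r}a_r\in K,\qquad r\ge1.
\]
Since $A_0$ is nonabelian, it contains pairwise unrelated elements $v_0,\dots,v_{m+1}$, none of which commutes with a nontrivial $a_i$. Let $\Sigma$ consist of the $v_j$ and those commutators $[v_j^m,av_{j'}^ma^{-1}]$ that are nontrivial, where $a\in\{1,a_1,\dots,a_r\}$. Transport all these data by the automorphism $g$ of Lemma~\ref{l:schottky}. This is allowed because $K$ is characteristic and $g\Phi g^{-1}\in\G^\circ$. So we may assume that $\Sigma$ consists of regular elements.

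A regular element of $K$ survives under every $\theta_h$. By Lemma~\ref{l:wpd}(1), for $a\in\{1,a_1,\dots,a_r\}$ and all choices of signs,
\begin{equation}\label{e:tv}
av_{j'}^\pm\tv v_j^\pm\qquad\text{unless $j=j'$ and $a=1$.}
\end{equation}
In particular some $v\in\{v_1,\dots,v_{m+1}\}$ satisfies $xv^+\tv v_0^-$. Let $\tau$ fix $A_0$ pointwise and send $x$ to $v_0^mxv^m$. Then $\tau^n(x)\tends(v_0^+,v^-)$ and $\tau^n(x^{-1})\tends(v^-,v_0^+)$.

By \eqref{e:tv}, the hypothesis of (R1) holds at every syllable of the cyclic word $W$: if $\epsilon_{i+1}=\epsilon_i$ the two sections come from $v_0$ and $v$, and otherwise $a_i\ne1$. Rules (R1) and (R2) now show that the translation length of $\theta_h(\tau^n(W))$ tends to infinity, uniformly in $h$. So the same is true of $\theta(\tau^n\Phi(w))$.

On the other hand $\tau$ fixes $w$, so $\tau^n\Phi(w)$ is the conjugate of $w$ by $\tau^n\Phi\tau^{-n}\in\G$. Its image under $\theta$ therefore has constant translation length, a contradiction. \qed

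\section{Free normal subgroups and fixed subgroups}\label{s:free}

Say that $\lambda\in\Aut(F)$ \emph{splits} if it preserves a free factor of rank $N-1$, or preserves both factors of a decomposition $F=A*B$ with $A$ and $B$ nonabelian. Here the subgroups themselves must be preserved, and not merely their conjugacy classes.

\begin{lemma}\label{l:split}
Let $\G<\Aut(F)$ be admissible of level three, and let $L$ be a free normal subgroup of $\G$. Every element of $L$ that splits is inner.
\end{lemma}

\begin{proof}
Suppose that $\lambda\in L\smallsetminus F$ splits. Since $\pi(\G)$ is torsion-free, we may pass to a power and assume that $\lambda\in\G^\circ$. We first find a nonabelian free factor $A$, an automorphism $\mu\ne1$ of $A$, and embeddings $t\colon A\to\Aut(F)$ and $j\colon A\to F$ such that
\[
t(A)\cap F=1,\qquad \lambda t(a)\lambda^{-1}=t(\mu(a)),\qquad t(a)j(b)t(a)^{-1}=j(aba^{-1}).
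\]
Suppose that $\lambda$ preserves both factors of $A*B$, and say $\mu=\lambda|_A$ is nontrivial. Let $j$ be the inclusion, and let $t(a)$ conjugate $A$ by $a$ and fix $B$.

Otherwise $F=A*\langle x\rangle$ with $\lambda(A)=A$, so $\lambda(x)=cxd$ with $c,d\in A$. Let $t(a)$ fix $A$ and send $x$ to $xa$, and let $j(b)=xbx^{-1}$. The identities hold with $\mu(a)=d\lambda(a)d^{-1}$. Using $x^{-1}$ in place of $x$ gives $\mu(a)=c^{-1}\lambda(a)c$ instead. If both maps were the identity, then $d=c^{-1}$ and $\lambda$ would be inner. So one of the two choices works.

The normal subgroup $A_1=t^{-1}(\G^\circ)$ of $A$ is nontrivial, because $[\lambda,t(a)]=t(\mu(a)a^{-1})$. Hence $\mu$ does not fix $A_1$ pointwise. The same formula, applied to elements of $A_1$, gives $a\neq1$ with $t(a)\in L$. Choose $b\in A_1$ not commuting with $a$, and pass to a power so that $j(b)\in\G$. With $e=[a,b]\ne1$ we have
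\[
t(e)=[t(a),t(b)]\in L\qquad\text{and}\qquad j(e)=[t(a),j(b)]\in L .
\]
These elements commute, and they generate $\Z^2$ because $t(A)\cap F=1$. This contradicts the freeness of $L$.
\end{proof}

We combine this with the following part of the description of fixed subgroups by Martino and Ventura.

\begin{theorem}[\cite{MV}]\label{t:mv}
If $\lambda\in\Aut(F)$ and $\Fix(\lambda)$ is not cyclic, then there is a nontrivial decomposition $F=A*B$ with $\lambda(A)=A$ such that $\Fix(\lambda)\le A$, or $\lambda(B)=B$, or $B$ is cyclic.
\end{theorem}

\begin{corollary}\label{c:fix}
Let $\G$ and $L$ be as in Lemma~\ref{l:split}. If $\lambda\in L\smallsetminus F$, then $\Fix(\lambda)$ is cyclic or lies in a proper free factor.
\end{corollary}

\begin{proof}
In the last two alternatives of Theorem~\ref{t:mv}, the automorphism $\lambda$ splits.
\end{proof}

\begin{lemma}\label{l:engel}
Let $B<F$ be a proper free factor. Suppose that $\alpha\in\Aut(F)$ commutes with $g\alpha g^{-1}$ for every $g\in\Aut(F)$ that fixes $B$ pointwise. Then a positive power of $\alpha$ splits.
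\end{lemma}

\begin{proof}
Write $F=A*\langle x\rangle$ with $B\le A$, and take $1\ne b\in B$. Let $\rho_1$ and $\rho_2$ fix $A$ and send $x$ to $bx$ and $xb$ respectively. The conjugates of $\alpha$ by powers of $\rho_i$ commute with each other, so $\langle\alpha,\rho_i\rangle$ is metabelian. Solvable subgroups of $\Out(F_{N+1})$, which contains $\Aut(F)$, are virtually abelian \cite{Ali,BFH2}. So for some $k>0$ the element $\alpha^k$ commutes with $\rho_1^k$ and $\rho_2^k$, and hence preserves $\Fix(\rho_1^k)\cap\Fix(\rho_2^k)$.

This intersection is $A$. Indeed, in a reduced word $a_0x^{\epsilon}\cdots$ the initial syllable is changed by $\rho_1^k$ if $\epsilon=1$, and by $\rho_2^k$ if $\epsilon=-1$.
\end{proof}

\section{Uniqueness of the fibre}\label{s:unique}

We now prove Theorem~\ref{C}. Using the given isomorphism, we regard a single group $\G$ as an admissible level three subgroup of both $\Aut(F)$ and $\Aut(F')$. Let
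\[
\pi\colon\G\to\Out(F),\qquad\theta\colon\G\to\Out(F')
\]
be the projections, with kernels $K=\G\cap F$ and $L=\G\cap F'$. The notation $\G^\circ$ refers to $\Aut(F)$.

Assume for a contradiction that $K\ne L$. Then neither contains the other. For instance, if $K\le L$ then $K$ has finite index in $L$, being finitely generated and normal, whereas $\G/K$ is torsion-free. The hypotheses are symmetric in $F$ and $F'$.

\subsection{Stabilizers of free factors}

\begin{lemma}\label{l:sheet}
Every free factor $A<F$ of rank $N-1$ has a conjugate in $F$ that meets $L$ trivially.
\end{lemma}

\begin{proof}
Suppose not, and let $R=\bigcap_{h\in F}h^{-1}(K\cap L)h$. Choose a finite-index normal subgroup $K_0$ of $F$ inside $K$. There are only finitely many groups $K_0\cap A\cap h^{-1}Lh$, and each is a nontrivial normal subgroup of $K_0\cap A$. So $J=R\cap A$ is a nontrivial normal subgroup of $A$.

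Take $1\ne w\in J$ and write $F=A*\langle x\rangle$. By Lemmas~\ref{l:adm} and~\ref{l:escape} there is $\Phi\in L\cap\G^\circ$ such that $\Phi(w)$ is not conjugate into $A$. Choose $1\ne v\in J$ commuting with no nontrivial syllable of the cyclic word $\Phi(w)$. Let $\tau$ fix $A$ and send $x$ to $xv$. The cyclically reduced length of $w_n=\tau^n\Phi(w)$ in $F$ tends to infinity.

We claim that $\gamma_n=\tau^n\Phi\tau^{-n}\in\G$ lies in $L$. The twist $\tau$ acts trivially on $F/R$, so it preserves $K$ and $K\cap L$ and acts trivially on $K/(K\cap L)$. The element $\Phi\in L$ also acts trivially on this quotient. Hence $\theta(\gamma_n)$ centralizes the nontrivial normal subgroup $\theta(K)$ of $\theta(\G)$, and the claim follows from Lemma~\ref{l:adm}.

Thus the elements $w_n=\gamma_nw\gamma_n^{-1}$ are conjugate in $L$. They also lie in a finitely generated subgroup $P\le R$, generated by $\Phi(w)$ and one conjugate of $v$ for each letter $x^{\pm1}$ of $\Phi(w)$. A conjugacy class of the free group $L$ meets $P$ in only finitely many $P$-conjugacy classes, since the core graph of $P$ has finitely many loops of a given length. So the $w_n$ lie in finitely many conjugacy classes of $F$, a contradiction.
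\end{proof}

\begin{lemma}\label{l:cent}
If $a\in F$ is primitive and $\langle a\rangle\cap L=1$, then no nontrivial element of $L$ fixes $a$.
\end{lemma}

\begin{proof}
Let $\G_a$ be the stabilizer of $a$ in $\G$, and suppose that its normal subgroup $C=L\cap\G_a$ is nontrivial. Note that $C\cap F\le\langle a\rangle\cap L=1$. By Lemma~\ref{l:split}, no nontrivial element of $C$ splits as an automorphism of $F$. Fix $1\ne l\in C\cap\G^\circ$. Then $glg^{-1}\in\G_a$ for every $g\in\Aut(F)$ that fixes $a$.

\smallskip\emph{The group $C$ is not cyclic.}
Otherwise each such $gl^2g^{-1}$ would centralize $C$, and a positive power of $l$ would split by Lemma~\ref{l:engel}.

\smallskip\emph{The subgroup $\Fix(C)<F$ equals $\langle a\rangle$.}
Otherwise it is not cyclic. By Corollary~\ref{c:fix} applied to $l$, the smallest free factor $A$ containing it has rank $r$ with $2\le r\le N-1$. Choose a basis $a,x_2,\dots,x_N$ with $A=\langle a,x_2,\dots,x_r\rangle$. The group $\G_a$ preserves $A$, so $l$ preserves $g^{-1}(A)$ whenever $g$ fixes $a$. Letting $g$ permute $x_2,\dots,x_{N-1}$, we see that $l$ preserves $\langle a,x_2,\dots,x_{N-1}\rangle$. So $l$ splits, a contradiction.

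\smallskip
We now work in $\Aut(F')$. By admissibility there is a nontrivial $\alpha\in\langle a\rangle\cap\G$ all of whose $\Aut(F')$-conjugates lie in $\G$. It belongs to $K\smallsetminus L$, and it fixes the noncyclic subgroup $C<F'$ pointwise. Apply Corollary~\ref{c:fix} to the free normal subgroup $K$ of $\G<\Aut(F')$. It shows that the smallest free factor $B<F'$ containing $C$ is proper. Moreover $\alpha(B)=B$.

Let $g\in\Aut(F')$ fix $B$ pointwise. Then $\gamma=\alpha^{-1}g\alpha g^{-1}\in\G$ also fixes $B$ pointwise, so it centralizes $C$. As an automorphism of $F$, it therefore preserves $\Fix(C)=\langle a\rangle$. Since $\G$ has level three, $\gamma$ fixes $a$ and so commutes with $\alpha$. Thus $\alpha$ commutes with $g\alpha g^{-1}$. By Lemma~\ref{l:engel}, a positive power of $\alpha$ splits as an automorphism of $F'$. This power lies in $K\smallsetminus L$, contrary to Lemma~\ref{l:split}.
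\end{proof}

\subsection{Raising the dimension}
We need a case of Fel'dman's theorem \cite[Theorem~5.5]{Bi}: an extension of a group $P$ with $\cd P<\infty$, whose kernel is a nontrivial finitely generated free group, has cohomological dimension $\cd P+1$.

\medskip
\noindent\textbf{End of the Proof of Theorem~\ref{C}.}
Let $d$ and $d'$ be the largest cohomological dimensions of reducible subgroups of $\pi(\G)$ and $\theta(\G)$ respectively. Both are finite. Choose a reducible $P\le\pi(\G)$ with $\cd P=d$. Passing to finite index does not change $\cd P$, so by Theorem~\ref{t:ff} we may assume that $P$ fixes the conjugacy class of a proper free factor $A$. Choose a free factor $A^+\ge A$ of rank $N-1$. By Lemma~\ref{l:sheet} we may conjugate both factors so that $A^+\cap L=1$. Define
\[
\widetilde P=\{\gamma\in\G:\gamma(A)=A,\ \pi(\gamma)\in P\}.
\]
Then $\widetilde P\cap K=K\cap A$, which is nontrivial and finitely generated. The group $\pi(\widetilde P)$ has finite index in $P$, because $\G$ has finite index in $\G F$. Hence $\cd\widetilde P=d+1$.

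The normal subgroups $\widetilde P\cap L$ and $K\cap A$ of $\widetilde P$ intersect trivially, so they commute. Thus $\widetilde P\cap L$ fixes $A$ pointwise, and it is trivial by Lemma~\ref{l:cent}. So $\theta$ is injective on $\widetilde P$.

The group $\theta(K\cap A^+)$ is nonabelian, so it is reducible by Proposition~\ref{p:red}. Therefore $\theta(K\cap A)$ is a nontrivial reducible normal subgroup of $\theta(\widetilde P)$. By Lemma~\ref{l:wpd}(4), $\theta(\widetilde P)$ is reducible. We conclude that $d'\ge d+1$. By symmetry $d\ge d'+1$, which is absurd. \qed

\medskip
\noindent\textbf{End of the Proofs of Theorems~\ref{A} and~\ref{B}.}
Let $f\colon\G\to\G'$ be as in Theorem~\ref{B}. It restricts to an isomorphism between finite-index subgroups of level three, which are admissible by Lemma~\ref{l:adm}. By Theorem~\ref{C} and Proposition~\ref{p:fibre}, this restriction is induced by a unique $\iota\colon F\to F'$. In particular $f$ and $\iota$ agree on a characteristic finite-index subgroup $K_0<F$. For $\gamma\in\G$ and $k\in K_0$,
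\[
f(\gamma)(\iota(k))=f(\gamma k\gamma^{-1})=\iota(\gamma(k)),
\]
so $f(\gamma)=\iota\gamma\iota^{-1}$. This proves Theorem~\ref{B}.

For $N\ge3$ a finite normal subgroup of $\Out(F_N)$ injects into the centre of $\mathrm{GL}_N(\Z)$. It therefore has order at most two and is central in $\Out(F_N)$, so it is trivial. Hence the groups in Theorem~\ref{A} and their finite-index subgroups are admissible, and Theorem~\ref{A} follows from Theorem~\ref{B}. \qed

\section{$\Aut(F_2)$ and the once-punctured torus}\label{s:two}

\begin{proof}[Proof of Theorem~\ref{D}]
Let $f\colon\G_1\to\G_2$ be an isomorphism between finite-index subgroups of $\G$, and let $K_i=\G_i\cap F_2$. As above, it suffices to show that $f$ agrees with an automorphism of $F_2$ on a finite-index subgroup of $F_2$.

The group $\Out(F_2)=\mathrm{GL}_2(\Z)$ is virtually free, so its infinite normal subgroups of infinite index are not finitely generated. After passing to finite index, each $\pi(\G_i)$ is therefore a free subgroup of $\mathrm{SL}_2(\Z)$ of infinite rank. Such a group has no nontrivial finitely generated normal subgroup. Hence $f(K_1)=K_2$.

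Let $S=(\R^2\smallsetminus\Z^2)/\Z^2$, let $\widetilde S$ be its universal cover, and put $S_i=K_i\backslash\widetilde S$. Choose $\Phi\in\G_1$ with hyperbolic image in $\mathrm{SL}_2(\Z)$. Its action on conjugacy classes of $K_1$ grows exponentially, so $f(\Phi)$ also has hyperbolic image. These two elements act on $S_1$ and $S_2$ as affine pseudo-Anosov maps.

The nontrivial periodic conjugacy classes of a pseudo-Anosov map are exactly the peripheral ones. So $f|_{K_1}$ respects peripheral classes, and by the Dehn--Nielsen--Baer theorem it is induced by a homeomorphism $c\colon S_1\to S_2$. Isotopic pseudo-Anosov maps are conjugate by a homeomorphism isotopic to the identity, and their measured foliations are unique up to scale \cite[Expos\'e~12]{FLP}. After an isotopy, $c$ therefore matches the stable and unstable measured foliations up to scale, and so it is affine.

Choose a lift $\tilde c\colon\widetilde S\to\widetilde S$ with $\tilde ck\tilde c^{-1}=f(k)$ for $k\in K_1$. Being affine, it covers an affine map of $\R^2$ under the developing map $\widetilde S\to\R^2$. That affine map preserves the image $\R^2\smallsetminus\Z^2$, so it lies in $\Z^2\rtimes\mathrm{GL}_2(\Z)$ and descends to $S$. Thus $\tilde c$ normalizes the deck group $F_2$, and conjugation by $\tilde c$ is the required automorphism.
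\end{proof}

\end{document}
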